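# Sharp local guarantees for basis pursuit, and oracle-type recovery without random signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adcock, Boyer and Brugiapaglia proved that basis pursuit recovers a vector of $\mathbb C^n$ with support $S$ and random signs from $m\gtrsim\Theta\ln^2(n/\varepsilon)$ random blocks of measurements, where $\Theta$ is a local coherence. An oracle that knows $S$ needs only $m\gtrsim\Lambda\ln(2|S|/\varepsilon)$, with $\Lambda\le\Theta$. We lower the first condition to $m\gtrsim\Theta\ln^{3/2}(n/\varepsilon)$ and prove that the exponent $3/2$ is optimal. We also show that basis pursuit needs both the random signs and the additional coherence hypothesis used in that work to reach the oracle rate. We then construct a decoder that needs neither. From $m\gtrsim\Lambda\ln(2|S|/\varepsilon)\ln(2n/\varepsilon)$ i.i.d. blocks, and without knowing $S$ or the noise level $\eta$, it recovers any fixed vector with error $O(\eta+\|x_{S^c}\|_2)$.

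## 1 Introduction

### 1.1 Motivations

In applications such as MRI, measurements come in blocks, the sensing transform is partly coherent, and the signal has a structured support. Sparsity alone then says little about the number of measurements required. One looks instead for *local* guarantees, which depend on the support $S$.

The natural benchmark is least squares on the true support. Its sample complexity is governed by a quantity $\Lambda$ that involves only the columns indexed by $S$. We ask how close basis pursuit comes to this benchmark, and whether another decoder can come closer.

### 1.2 Comparison with existing results

The closest work is that of Adcock, Boyer and Brugiapaglia [1], which extends the random sign analysis of Candès and Romberg [3]. Besides $\Lambda$, it uses a local coherence $\Theta\ge\Lambda$ and a global coherence $\Gamma$ (Definition 2.1). For random signs, basis pursuit succeeds with probability $1-\varepsilon$ under any of the following conditions:

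$$m\gtrsim\Theta\ln^2(n/\varepsilon),\tag{1}$$

$$m\gtrsim\Lambda\ln^2(n/\varepsilon)\quad\text{and}\quad\Lambda\gtrsim\Gamma,\tag{2}$$

$$m\gtrsim\Lambda\ln(n/\varepsilon)\quad\text{and}\quad\Lambda\gtrsim\Gamma\ln(n/\varepsilon).\tag{3}$$

Condition (1) is the main result [1, Theorems 3.3 and 3.6], and (2) and (3) are [1, Theorems 3.9 and 3.10]. In each case the noise is amplified by $\sqrt{|S|}$. The authors ask whether the random signs can be removed, and whether the hypotheses on $\Gamma$ are necessary.

For arbitrary signs, the conditions of Boyer, Bigot and Weiss [2] and of Chun and Adcock [4] involve the maximum of $\Theta$ and a further variance parameter. Ruetz [10] treats random supports with random signs, under conditions that include $m\gtrsim\Gamma\ln^3(n/\varepsilon)$. All these results constrain the columns outside $S$. To our knowledge, no earlier guarantee for general isotropic blocks depends on $\Lambda$ alone.

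Our decoder borrows several ideas.

- Alternating median-of-means estimates with thresholding is an established technique [5, 9, 11].
- Nakos, Song and Wang [9] reuse samples by forcing the iterates onto a predictable trajectory. They obtain a sparse Fourier transform from $O(s\log s\log n)$ samples. We follow this principle, with level sets of the signal in place of their shifted grids.
- Convex sets of diagonal weights were used to model structured sparsity in [8]. The matrix $B\,\mathrm{diag}(t)B^*$ occurs in [10], where $t$ describes the law of a random support.

The analysis in [9] uses the flatness of the Fourier matrix. Our main new step is to measure errors in a seminorm built from the sampling distribution, for which isotropy is enough.

### 1.3 Contributions

1. In the full generality of [1], we replace (1) by $m\gtrsim\Theta\ln^{3/2}(n/\varepsilon)$ (Theorem 3.1).
2. We prove that this exponent is optimal, and that the hypothesis on $\Gamma$ in (3) cannot be dropped. We also prove that without random signs no bound of the form $\Theta\cdot\mathrm{polylog}(n)$ holds for basis pursuit (Theorem 3.2).
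3. We give a decoder whose sample complexity is that of the oracle times $\ln(2n/\varepsilon)$. It requires no sign assumption and no bound on $\Theta$ or $\Gamma$, and its error has no factor $\sqrt{|S|}$ (Theorem 3.4).

### 1.4 Organization of the paper

Section 2 fixes the model and Section 3 states the theorems. Sections 4 and 5 give consequences for sampling design and for Fourier–Haar measurements. The theorems are proved in Appendix A, using the concentration inequalities listed in Appendix B.

## 2 Setting

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$, with $n\ge2$, and $S$ always denotes a nonempty subset of $[n]$. The vector $x_S$ is the restriction of $x$ to $S$, extended by zero when convenient. The matrix $M_S$ consists of the columns of $M$ indexed by $S$. We denote the canonical basis by $(e_j)$, the spectral norm by $\|M\|$, and the largest $\ell^1$ norm of a row by $\|M\|_{\infty\to\infty}$. The symbol $\gtrsim$ hides a universal constant.

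### 2.2 Recovery techniques

Given $y=Ax+\nu$ with $\|\nu\|_2\le\eta$, quadratically constrained basis pursuit is

$$\min_{z\in\mathbb C^n}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\le\eta.\tag{qBP}$$

The case $\eta=0$ is called (BP). Our second decoder is described in Section 3.4.

### 2.3 Sampling strategy

Let $B_1,\dots,B_m$ be independent random matrices with $n$ columns. We set

$$A=\frac1{\sqrt m}\begin{pmatrix}B_1\\ \vdots\\ B_m\end{pmatrix}\qquad\text{and assume}\qquad\frac1m\sum_{\ell=1}^m\mathbb E\,B_\ell^*B_\ell=I.\tag{4}$$

Accordingly, $y=m^{-1/2}(y_\ell)_\ell$ and $\nu=m^{-1/2}(\nu_\ell)_\ell$, with $y_\ell=B_\ell x+\nu_\ell$.

In the main example, the rows of a unitary matrix $A_0$ are partitioned into blocks $D_1,\dots,D_M$. The $B_\ell$ are i.i.d., equal to $D_k/\sqrt{\pi_k}$ with probability $\pi_k>0$. If each $D_k$ is a single row, the measurements are called *isolated*.

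### 2.4 Assumptions

**Definition 2.1** ([1]). The numbers $\Theta=\Theta(S)$, $\Lambda=\Lambda(S)$ and $\Gamma$ are the smallest constants such that, almost surely and for all $\ell$,

$$\|B_\ell^*B_{\ell,S}\|_{\infty\to\infty}\le\Theta,\qquad\|B_{\ell,S}\|^2\le\Lambda,\qquad\max_j\|B_\ell e_j\|_2^2\le\Gamma.$$

Isotropy gives $\Lambda\ge1$. Since $\|M\|\le\|M\|_{\infty\to\infty}$ for Hermitian $M$, we also have $\Lambda\le\Theta$.

**Assumption 2.2** (random signs). The vector $\sigma=(x_j/|x_j|)_{j\in S}$ is a Rademacher or Steinhaus sequence independent of $A$.

## 3 Main results

### 3.1 Preliminary: the oracle benchmark

Let $x$ be supported on $S$, with $|S|=s$. By [1, Proposition 3.1], least squares on $S$ has error at most $\sqrt2\,\eta$ with probability $1-\varepsilon$ whenever

$$m\ge\tfrac{32}{3}\,\Lambda\ln(2s/\varepsilon).\tag{5}$$

### 3.2 Noiseless and robust recovery by basis pursuit

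**Theorem 3.1.** *Let $A$ be as in (4), let $|S|=s$, and let $x\in\mathbb C^n$ satisfy Assumption 2.2. Let $0<\varepsilon<1$ and suppose that*

$$m\ge500\,\Theta\,\ln^{3/2}(12n/\varepsilon).$$

*Then the following holds with probability at least $1-\varepsilon$. For all $\eta\ge0$ and all $\nu$ with $\|\nu\|_2\le\eta$, every minimizer $x^\sharp$ of (qBP) satisfies*

$$\|x-x^\sharp\|_2\le14\sqrt s\,\eta+9\|x_{S^c}\|_1.$$

*In particular, if $x$ is supported on $S$, it is the unique minimizer of (BP).*

The proof is in Appendix A.1.

### 3.3 Limits of basis pursuit

**Theorem 3.2.** *Let $c=1/1200$. For each statement below there is a sequence of orthogonal matrices $A_0\in\mathbb R^{n\times n}$ and of sets $S$ of size $s$, with $n\to\infty$, such that uniform isolated sampling has $\Lambda=\Gamma=s$ and the statement holds.*

*(i) Let $x$ be supported on $S$ and satisfy Assumption 2.2. If*

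$$m\le c\max\{\Theta\ln^{3/2}n,\ \Lambda\ln^2n\},$$

*then the probability that $x$ minimizes (BP) tends to $0$.*

*(ii) One has $n=s^9$ and $\Theta=s^{3/2}$. Let $x$ be positive on $S$ and zero elsewhere. If*

$$m\le c\,\Theta^{4/3}\ln n=c\,\Lambda^2\ln n,$$

*then the probability that $x$ minimizes (BP) tends to $0$.*

The proof is in Appendix A.2.

Part (i) shows that the exponent $3/2$ in Theorem 3.1 is optimal. It also shows that (3) becomes false without its hypothesis on $\Gamma$. In part (ii), $\Theta^{4/3}=\Theta\,n^{1/18}$, so no power of $\ln n$ can compensate for dropping the random signs. For basis pursuit, this answers the two questions of [1] recalled in Section 1.2.

**Remark 3.3.** The factor $\sqrt s$ in Theorem 3.1 is also necessary. Take $n=s+1$, $S=[s]$ and $B_\ell=\mathrm{diag}(I_s,\gamma_\ell)$. Here the $\gamma_\ell$ are i.i.d., $\mathbb E\gamma_\ell^2=1$, and $\gamma_\ell=s^{-1/2}$ with probability at least $1-1/(10m)$. Then $\Theta=1$, and with probability at least $0.9$ every $\gamma_\ell$ equals $s^{-1/2}$.

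On this event, let $\nu=\eta\sqrt s\,Ae_n$, and suppose that $x_n=0$ and $|x_j|\ge\eta>0$ on $S$. Put $a=\|z_S-x_S\|_2$ and $b=|\eta-z_n/\sqrt s|$. The constraint of (qBP) reads $a^2+b^2\le\eta^2$, and

$$\|z\|_1\ge\|x\|_1+\sqrt s\,(\eta-a-b)\ge\|x\|_1-(\sqrt2-1)\sqrt s\,\eta.$$

This value is attained at $z_S=x_S-\eta\sigma/\sqrt{2s}$, $z_n=(1-2^{-1/2})\sqrt s\,\eta$. Every minimizer therefore has $b=\eta/\sqrt2$, and so $|z_n|\ge(1-2^{-1/2})\sqrt s\,\eta$.

### 3.4 An oracle-type bound without sign or coherence assumptions

These obstructions disappear if the decoder is changed. Assume that the blocks are i.i.d. copies of a matrix $B$ whose law is known, as it is whenever one designs the sampling. Given $s\in[n]$ and $0<\varepsilon<1$, set

$$K=\Big\lceil\log_2\frac{32s^2}{\varepsilon}\Big\rceil,\qquad J=\Big\lceil8\ln\frac{2(s+1)(K+1)n}{\varepsilon}\Big\rceil,\qquad q=\Big\lfloor\frac m{8KJ}\Big\rfloor,\qquad\lambda=\frac q{320}.$$

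All ties below are broken by fixed rules.

**Shrinkage.** Consider the compact convex set

$$\mathcal T=\{t\in[0,1]^n:\ B\,\mathrm{diag}(t)B^*\preceq\lambda I\ \text{almost surely}\}.$$

It contains the indicator $\mathbf 1_S$ exactly when $\Lambda(S)\le\lambda$. Define

$$\|v\|_t^2=\sum_jt_j|v_j|^2,\qquad\|v\|_{\mathcal T}=\max_{t\in\mathcal T}\|v\|_t.$$

For $u\in\mathbb C^n$, let $\mathcal P(u)=(t_ju_j)_j$, where $t\in\mathcal T$ maximizes $\|u\|_t^2$. For a finite dictionary of blocks, finding $t$ is a semidefinite program. For isolated measurements it is a linear program.

**Batches.** Fix disjoint subsets of $[m]$, called batches $0,\dots,K$. Batch $k$ consists of $J$ disjoint groups, each of $q\lceil2^{-k}K\rceil$ indices. Together the batches use at most $Jq(3K+1)\le m/2$ indices. From the remaining indices form $\tilde A$ and $\tilde y$, normalized as in (4) by the square root of their number.

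**One step.** Given $z\in\mathbb C^n$, compute for each group $g$ of batch $k$

$$u^g=z+\frac1{|g|}\sum_{\ell\in g}B_\ell^*(y_\ell-B_\ell z).$$

Let $u$ be the coordinatewise median of these $J$ vectors, taken separately for real and imaginary parts. Put $\Phi_k(z)=\mathcal P(u)$.

**One pass.** For $U\subseteq[n]$, let $w^U$ equal $\tilde A_U^\dagger\tilde y$ on $U$ and zero elsewhere. Put

$$Z(U)=\Phi_1\circ\Phi_2\circ\dots\circ\Phi_K(w^U).$$

List the numbers $|Z(U)_j|$, $j\notin U$, as $v_1\ge v_2\ge\cdots$, and continue the list with zeros. Choose $i\in[s]$ maximizing $v_i-v_{i+1}$, and put

$$U^+=U\cup\{j\notin U:\ |Z(U)_j|>v_{i+1}\}.$$

**Output.** Let $U_0=\emptyset$ and $U_{p+1}=U_p^+$. Among $Z(U_0),\dots,Z(U_s)$, return the vector $\hat x$ that minimizes $\|\Phi_0(z)-z\|_2$.

The decoder solves $s+1$ least-squares problems and $(s+1)(K+1)$ convex programs. It uses neither $S$ nor $\eta$, and $s$ need only be an upper bound on $|S|$.

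**Theorem 3.4.** *Let $B_1,\dots,B_m$ be i.i.d. and satisfy (4). Suppose that the pairs $(B_\ell,\nu_\ell)$ are independent and that $\mathbb E\|\nu\|_2^2\le\eta^2$. Fix any $x\in\mathbb C^n$ and any $S$ with $|S|\le s$. Suppose that $m\ge2568\,\Lambda(S)KJ$, which holds when*

$$m\ge C\,\Lambda(S)\,\ln(2s/\varepsilon)\,\ln(2n/\varepsilon)\tag{6}$$

*for a universal constant $C$. Then, with probability at least $1-\varepsilon$,*

$$\|x-\hat x\|_2\le929\,\big(\eta+\|x_{S^c}\|_2\big).$$

*In particular, a vector supported on $S$ is recovered exactly from noiseless data.*

The proof is in Appendix A.3.

Up to constants, (6) is implied by each of (1) and (2). The gain can be polynomial. In the example of Theorem 3.2(ii), basis pursuit needs order $s^2\ln s$ measurements, whereas $O(s\ln^2s)$ suffice for $\hat x$ when $\varepsilon$ is fixed.

**Remark 3.5.** Theorem 3.4 has three limitations.

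- The blocks must be identically distributed.
- The noise may be any fixed vector, and $\nu_\ell$ may depend on $B_\ell$, but it may not be chosen after seeing the whole matrix $A$.
- Condition (6) has one more logarithm than (5). When the signs are random and $\Lambda\gtrsim\Gamma\ln(n/\varepsilon)$, condition (3) asks for fewer measurements.

The first two restrictions do not apply to Theorem 3.1.

## 4 Deriving a sampling strategy

Since only $\Lambda$ appears in (6), the sampling distribution can be chosen from the candidate supports alone.

**Corollary 4.1.** *Let $D_1,\dots,D_M$ partition the rows of a unitary matrix, and let $\mathcal S$ be a family of supports of size at most $s$. Choose positive numbers $\gamma_k\ge\max_{S\in\mathcal S}\|D_{k,S}\|^2$, and sample with $\pi_k=\gamma_k/\sum_l\gamma_l$. Under the noise model of Theorem 3.4, its conclusion holds for each fixed $x$ and $S\in\mathcal S$ as soon as*

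$$m\ge C\Big(\sum_k\gamma_k\Big)\ln(2s/\varepsilon)\ln(2n/\varepsilon).$$

*Proof.* We have $\Lambda(S)=\max_k\|D_{k,S}\|^2/\pi_k\le\sum_k\gamma_k$. ∎

For a single support, the choice $\pi_k\propto\|D_{k,S}\|^2$ is that of [1, Proposition 4.2]. The guarantee there has one logarithm fewer, but it requires random signs and $\|D_{k,S}\|^2\gtrsim\max_j\|D_ke_j\|_2^2\ln(n/\varepsilon)$ for every $k$.

## 5 Applications

Let $\phi$ be the Fourier–Haar matrix, with dyadic frequency bands $W_j$ and wavelet levels $\Omega_j$. As recalled in [1, Section 5.1], $|W_j|\le2^{j+1}$ and, for a universal constant $C'$,

$$|\phi_{ki}|^2\le C'2^{-j}2^{-|j-j'|}\qquad(k\in W_j,\ i\in\Omega_{j'}).$$

**Isolated frequencies.** Suppose that $|S\cap\Omega_j|\le s_j$ for all $j$. For $k\in W_j$ we may take $\gamma_k=C'2^{-j}\sum_{j'}2^{-|j-j'|}s_{j'}$. Then $\sum_k\gamma_k\le6C'\sum_js_j$.

**Lines in MRI.** Let $D_k=\phi_{k,:}\otimes\phi$, and suppose that each row of the coefficient array has at most $s_j$ elements of $S$ in the columns $\Omega_j$. For an array $V$ supported on $S$, the Cauchy–Schwarz inequality gives

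$$\|D_k\,\mathrm{vec}V\|_2^2=\sum_p\Big|\sum_i\phi_{ki}V_{pi}\Big|^2\le\|V\|_F^2\,\max_p\sum_{i:(p,i)\in S}|\phi_{ki}|^2.$$

The same numbers $\gamma_k$ are therefore admissible.

In both cases, $m\gtrsim(\sum_js_j)\ln(2s/\varepsilon)\ln(2n/\varepsilon)$ blocks suffice, for all signs and with no lower bound on the $s_j$. Comparable counts are known for basis pursuit [1, 2]. The gain in these examples is the error bound $O(\eta+\|x_{S^c}\|_2)$, in place of $O(\sqrt s\,\eta+\|x_{S^c}\|_1)$.

## 6 Conclusions

For basis pursuit with random signs, the optimal power of the logarithm multiplying $\Theta$ is $3/2$. The sign and coherence hypotheses of [1] reflect real failures of $\ell^1$ minimization, and a decoder adapted to the sampling distribution avoids both. We do not know whether some decoder always succeeds with $m\gtrsim\Lambda\ln(n/\varepsilon)$, or whether Theorem 3.4 extends to fully adversarial noise.

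## Appendix A. Proofs of the main results

### A.1 Proof of Theorem 3.1

Put $L=\ln(12n/\varepsilon)\ge1$, so that $m\ge500\,\Theta L^{3/2}$. Let $G=A_S^*A_S$, and let $b_j=A_S^*Ae_j$ for $j\notin S$.

As in [1, 3], we use the dual certificate $u=A^*h$ with $h=A_SG^{-1}\sigma$. Then $u_S=\sigma$, and for $j\notin S$,

$$u_j=b_j^*\sigma+w_j^*\sigma,\qquad w_j=(G^{-1}-I)b_j.\tag{7}$$

We bound the second term conditionally on $A$ and the first conditionally on $\sigma$. Hoeffding's lemma gives, for both sign models and every fixed $w$,

$$\mathbb E\,e^{\operatorname{Re}w^*\sigma}\le e^{\|w\|_2^2/2},\qquad\text{hence}\qquad\mathbb P(|w^*\sigma|>a)\le4e^{-a^2/(4\|w\|_2^2)}.\tag{8}$$

**Step 1: the second term.** Let $\delta=\frac13L^{-1/4}$, and note that $\sqrt{\Theta/m}\le\delta/2$. Apply (B1), and (B2) with $t=\delta/2$. Both exponents are at most $-L$. Outside an event of probability $3ne^{-L}$, we thus have

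$$\|G-I\|\le\delta,\qquad\max_{j\notin S}\|b_j\|_2\le\delta.\tag{9}$$

Under (9), $\|w_j\|_2\le\delta^2/(1-\delta)\le1/(6\sqrt L)$. By (8), outside a further event of probability $4ne^{-L}$, we have $|w_j^*\sigma|\le1/3$ for all $j\notin S$.

**Step 2: the conditional variance of the first term.** Fix $j\notin S$ and set

$$Y_\ell=B_{\ell,S}^*B_\ell e_j,\qquad\Sigma=\frac1m\sum_\ell\mathbb E\,Y_\ell Y_\ell^*.$$

Since $Y_\ell^*$ is a row of $B_\ell^*B_{\ell,S}$, we have $\|Y_\ell\|_1\le\Theta$. We claim that

$$\mathbb P\big(\sigma^*\Sigma\sigma>9\Theta\sqrt L\big)\le e^{-L}.\tag{10}$$

By isotropy, $\operatorname{tr}\Sigma\le\frac\Lambda m\sum_\ell\mathbb E\|B_\ell e_j\|_2^2=\Lambda\le\Theta$. Next, let $\|v\|_\infty\le1$ and $\|w\|_2\le1$. Then $|Y_\ell^*v|\le\Theta$, so Cauchy–Schwarz and isotropy give

$$|w^*\Sigma v|\le\frac\Theta m\sum_\ell\mathbb E\big[\|B_{\ell,S}w\|_2\|B_\ell e_j\|_2\big]\le\Theta.$$

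Hence $\|\Sigma\sigma\|_2\le\Theta$ for every value of $\sigma$.

Let $\tau=\Theta/\sqrt L$. Split $\Sigma=\Sigma_++\Sigma_-$ spectrally, with $\Sigma_+$ carrying the eigenvalues larger than $\tau$. Since $\Sigma_+\preceq\Sigma^2/\tau$,

$$\sigma^*\Sigma_+\sigma\le\Theta^2/\tau=\Theta\sqrt L.$$

For $\Sigma_-$ we use the standard Gaussian linearization (see [7]). The matrix $Q=\Sigma_-/(2\tau)$ has eigenvalues $\mu_i\in[0,1/2]$. Let $g$ be a vector whose coordinates have independent $\mathcal N(0,1)$ real and imaginary parts. By (8),

$$\mathbb E\,e^{\sigma^*Q\sigma/2}=\mathbb E\,e^{\operatorname{Re}g^*Q^{1/2}\sigma}\le\mathbb E\,e^{g^*Qg/2}=\prod_i\frac1{1-\mu_i}\le e^{2\operatorname{tr}Q}\le e^{\sqrt L}.$$

By Markov's inequality, with probability at least $1-e^{-L}$,

$$\sigma^*\Sigma_-\sigma\le4\tau(L+\sqrt L)\le8\Theta\sqrt L.$$

This proves (10).

**Step 3: the first term.** Fix $\sigma$ with $\sigma^*\Sigma\sigma\le9\Theta\sqrt L$. We have $b_j^*\sigma=\frac1m\sum_\ell Y_\ell^*\sigma$. The variables $Y_\ell^*\sigma$ are independent and bounded by $\Theta$. Their means sum to zero because $j\notin S$, and their second moments sum to $m\,\sigma^*\Sigma\sigma$.

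Apply (B3) to their centered real and imaginary parts, with $a=m/5$. Since $\sqrt2/5<1/3$,

$$\mathbb P\big(|b_j^*\sigma|>1/3\ \big|\ \sigma\big)\le4\exp\Big(-\frac{m/50}{9\Theta\sqrt L+2\Theta/15}\Big)\le4e^{-L}.$$

After a union bound over $j$, the exceptional events of Steps 1–3 have total probability at most $12ne^{-L}=\varepsilon$. Outside them, (9) holds and, by (7), $\|u_{S^c}\|_\infty\le2/3$.

**Step 4: the error bound.** Let $d=x^\sharp-x$, so that $\|Ad\|_2\le2\eta$. By (9), $\|G^{-1}\|\le3/2$, and therefore $\|h\|_2^2=\sigma^*G^{-1}\sigma\le3s/2$. Minimality of $x^\sharp$ gives

$$\|x\|_1\ge\|x+d\|_1\ge\|x_S\|_1+\operatorname{Re}\sigma^*d_S+\|d_{S^c}\|_1-\|x_{S^c}\|_1.$$

Substituting $\sigma^*d_S=h^*Ad-u_{S^c}^*d_{S^c}$, we get

$$\tfrac13\|d_{S^c}\|_1\le2\|x_{S^c}\|_1+\sqrt{6s}\,\eta.$$

Finally, $d_S=G^{-1}A_S^*Ad-\sum_{j\notin S}d_jG^{-1}b_j$, so $\|d_S\|_2\le\sqrt6\,\eta+\frac12\|d_{S^c}\|_1$. Consequently

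$$\|d\|_2\le\sqrt6\,\eta+\tfrac32\|d_{S^c}\|_1\le14\sqrt s\,\eta+9\|x_{S^c}\|_1.\qquad∎$$

### A.2 Proof of Theorem 3.2

Let $k\ge16$ be a power of two and let $R=2^r$. For $\xi,\omega\in\mathbb F_2^r$, write $\chi_\xi(\omega)=(-1)^{\xi\cdot\omega}$. We first show that, on a random set of points, the constant function is a combination of nonconstant characters with small coefficients. The tool is a classical Riesz product.

**Lemma A.1.** *Let $0\le p\le kr/64$, and let $\omega_1,\dots,\omega_p$ be independent and uniform in $\mathbb F_2^r$. With probability at least $1-\sqrt2(p+1)R^{-1/4}$, there are real numbers $(c_\xi)_{\xi\ne0}$ such that*

$$\sum_{\xi\ne0}|c_\xi|<\frac{\sqrt k}2\qquad\text{and}\qquad\sum_{\xi\ne0}c_\xi\chi_\xi(\omega_\ell)=1\quad\text{for all }\ell.$$

*Proof.* We may assume $p<R$, since the claim is otherwise void. Let $\beta=4/\sqrt k\le1$ and

$$\rho_\xi=\prod_{\ell=1}^p\big(1+\beta\chi_\xi(\omega_\ell)\big)\ge0,\qquad f=\frac1{R-1}\sum_{\xi\ne0}\rho_\xi\chi_\xi.$$

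The coefficients of $f$ have $\ell^1$ norm $f(0)$.

For $\xi\ne0$, the sequence $(\chi_\xi(\omega_\ell))_\ell$ is Rademacher. Thus $\mathbb Ef(0)=1$ and $\mathbb Ef(\omega_\ell)=\beta$. These sequences are pairwise independent as $\xi$ varies, because two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. Hence $f(0)$ and each $f(\omega_\ell)$ have variance at most

$$\frac{(1+\beta^2)^p}{R-1}\le\frac{e^{r/4}}{R-1}\le2R^{-1/2}.$$

It follows that $X=|f(0)-1|+\sum_\ell|f(\omega_\ell)-\beta|$ has mean at most $\sqrt2(p+1)R^{-1/4}$. By Markov's inequality, $X<1$ with the stated probability.

Choose a point $\omega_*$ different from all the $\omega_\ell$. For $\omega\ne\omega_*$, the function

$$\mathbf 1_{\{\omega\}}-\mathbf 1_{\{\omega_*\}}=\frac1R\sum_{\xi\ne0}\big(\chi_\xi(\omega)-\chi_\xi(\omega_*)\big)\chi_\xi$$

has coefficients of $\ell^1$ norm $1$. For each distinct value $\omega$ among the $\omega_\ell$, add $\beta-f(\omega)$ times this function to $f$. The result has no constant term and equals $\beta$ at every $\omega_\ell$. Its coefficients have $\ell^1$ norm at most $1+X<2$. Dividing by $\beta$ proves the lemma. ∎

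**The matrix.** Let $H$ be a $k\times k$ Hadamard matrix with entries $\pm1$ whose first row consists of ones. Its other rows sum to zero. Let $N\ge1$ and $n=NkR$. Index rows and columns by $[N]\times[k]\times\mathbb F_2^r$, and define

$$\sqrt n\,(A_0)_{(i,a,\omega),(i',b,\xi)}=\begin{cases}\sqrt N\,H_{ab}&\text{if }i=i',\ \xi=0,\\ \sqrt{Nk}\,\chi_\xi(\omega)&\text{if }i=i',\ a=b,\ \xi\ne0,\\ 0&\text{otherwise.}\end{cases}$$

The columns have unit norm. They are orthogonal because the characters are orthogonal and so are the columns of $H$.

Let $S$ be the set of columns with $\xi=0$, so that $s=Nk$. Under uniform sampling, each $B_\ell$ is a row of $\sqrt nA_0$. Such a row has exactly $k$ nonzero entries in $S$, each of modulus $\sqrt N$, and its largest entry has modulus $\sqrt{Nk}$. Therefore

$$\Lambda=\Gamma=s,\qquad\Theta=s\sqrt k.$$

**A descent direction in the kernel.** Let $x$ have support $S$. Call $i\in[N]$ *aligned* if $\operatorname{Re}\sigma_{(i,b,0)}\ge1/2$ for all $b\in[k]$. Condition on the signs, and suppose that some $i$ is aligned and that

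$$m\le skr/128.\tag{11}$$

Let $(i,1,\omega_1),\dots,(i,1,\omega_p)$ be the sampled rows whose first two indices are $(i,1)$. The number $p$ is binomial with mean $m/s$. By Chebyshev's inequality, $\mathbb P(p>kr/64)\le128/(kr)$. Given $p$, the $\omega_\ell$ are independent and uniform. The coefficients of Lemma A.1 therefore exist, except with probability at most

$$\frac{128}{kr}+\sqrt2\Big(\frac{kr}{64}+1\Big)2^{-r/4}.\tag{12}$$

Define $d$ by $d_{(i,b,0)}=-1/k$ for $b\in[k]$, by $d_{(i,1,\xi)}=c_\xi/\sqrt k$ for $\xi\ne0$, and by zero elsewhere. Then $Ad=0$:

- Rows whose first index is not $i$ vanish on the support of $d$.
- A row $(i,a,\omega)$ with $a\ne1$ gives $-\frac{\sqrt N}k\sum_bH_{ab}=0$.
- The row $(i,1,\omega_\ell)$ gives $\sqrt N\big(-1+\sum_\xi c_\xi\chi_\xi(\omega_\ell)\big)=0$.

The right derivative of $t\mapsto\|x+td\|_1$ at $0$ is

$$-\frac1k\sum_b\operatorname{Re}\sigma_{(i,b,0)}+\frac1{\sqrt k}\sum_{\xi\ne0}|c_\xi|<0.$$

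Thus $x$ does not minimize (BP).

**Proof of (i).** Take $r=k$ and $N=4^k$, and let $k\to\infty$. In either sign model, the indices $i$ are aligned independently, each with probability at least $3^{-k}$. An aligned index therefore exists with probability tending to $1$. The bound (12) tends to $0$. Since $n=k8^k$, we have $\ln n\le3k$, and

$$\max\{\Theta\ln^{3/2}n,\ \Lambda\ln^2n\}\le9sk^2.$$

As $9c<1/128$, the hypothesis on $m$ implies (11).

**Proof of (ii).** Take $N=1$ and $r=8\log_2k$, and let $k\to\infty$. Then $s=k$, $n=k^9$ and $\Theta=k^{3/2}$. The single index $i$ is aligned, and (12) tends to $0$. Since $\ln n\le r$, the hypothesis on $m$ again implies (11). ∎

### A.3 Proof of Theorem 3.4

Replace $x$ by $x_S$ and $\nu_\ell$ by $\nu_\ell+B_\ell x_{S^c}$. This changes neither the data nor the independence of the pairs. By isotropy and Minkowski's inequality, the new noise level is at most $\eta+\|x_{S^c}\|_2$. It is therefore enough to show that $\|x-\hat x\|_2\le928\,\eta$ when $x$ vanishes outside $S$, which we now assume.

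Since $\Lambda\ge1$, we have $q\ge321\Lambda-1\ge320\Lambda$. Hence $\mathbf 1_S\in\mathcal T$.

**Lemma A.2.** *For every $u\in\mathbb C^n$, $\ \|\mathcal P(u)-x\|_2^2\le5\|u-x\|_{\mathcal T}^2$.*

*Proof.* Let $\delta=\|u-x\|_{\mathcal T}$, and let $t$ be the maximizer defining $\mathcal P(u)$. Comparing $t$ with $\mathbf 1_S$ gives

$$\sum_{j\in S}(1-t_j)|u_j|^2\le\sum_{j\notin S}t_j|u_j|^2=\sum_{j\notin S}t_j|u_j-x_j|^2\le\delta^2.$$

Since $\mathbf 1_S\in\mathcal T$, we also have $\sum_{j\in S}|u_j-x_j|^2\le\delta^2$. The triangle inequality then yields $\sum_{j\in S}(1-t_j)|x_j|^2\le4\delta^2$. By convexity,

$$|t_ju_j-x_j|^2\le t_j|u_j-x_j|^2+(1-t_j)|x_j|^2.$$

Summing over $j$ proves the lemma. ∎

The next lemma requires no sparsity of $z$.

**Lemma A.3.** *Fix $z\in\mathbb C^n$ and $0\le k\le K$. With probability at least $1-ne^{-J/8}$ over batch $k$,*

$$\|\Phi_k(z)-x\|_2\le\tfrac12\|z-x\|_2+28\cdot2^{k/2}\eta.\tag{13}$$

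*Proof.* Let $\eta_g^2$ and $\bar\eta^2$ be the averages of $\mathbb E\|\nu_\ell\|_2^2$ over a group $g$ and over the whole batch. Since $q\ge m/(16KJ)$, the batch has at least $2^{-k}m/16$ indices. Hence $\bar\eta\le4\cdot2^{k/2}\eta$.

Put $r=x-z$ and

$$\zeta^g=u^g-x=\frac1{|g|}\sum_{\ell\in g}B_\ell^*(B_\ell r+\nu_\ell)-r.$$

By isotropy, $\mathbb E\zeta^g=|g|^{-1}\sum_{\ell\in g}\mathbb E\,B_\ell^*\nu_\ell$. For each unit vector $v$, Cauchy–Schwarz gives $|\mathbb E\,(B_\ell v)^*\nu_\ell|\le(\mathbb E\|\nu_\ell\|_2^2)^{1/2}$. Thus $\|\mathbb E\zeta^g\|_2\le\eta_g$.

Let $t\in\mathcal T$. By definition of $\mathcal T$, almost surely $\|B_\ell^*h\|_t^2\le\lambda\|h\|_2^2$ for all $h$. Independence and isotropy now give

$$\mathbb E\|\zeta^g\|_t^2\le\eta_g^2+\frac\lambda{|g|^2}\sum_{\ell\in g}\mathbb E\|B_\ell r+\nu_\ell\|_2^2\le\eta_g^2+\frac{2\lambda}q\big(\|r\|_2^2+\eta_g^2\big).$$

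Define the deterministic numbers $\tau_j^2=\frac1J\sum_g\mathbb E|\zeta_j^g|^2$. Averaging over $g$, we obtain

$$\sum_jt_j\tau_j^2\le\frac{\|r\|_2^2+161\,\bar\eta^2}{160}\qquad\text{for every }t\in\mathcal T.\tag{14}$$

A coordinate with $\tau_j=\infty$ has $t_j=0$ for all $t\in\mathcal T$, and we ignore it.

Fix $j$. By Markov's inequality, the expected number of groups with $|\zeta_j^g|>2\tau_j$ is at most $J/4$. The groups are independent, so by Hoeffding's inequality this number reaches $J/2$ with probability at most $e^{-J/8}$. Otherwise, the real and imaginary parts of $u_j-x_j$ both lie in $[-2\tau_j,2\tau_j]$.

Thus, with probability at least $1-ne^{-J/8}$, we have $|u_j-x_j|^2\le8\tau_j^2$ for all $j$. On this single event, (14) controls $\|u-x\|_t$ for all $t\in\mathcal T$ at once. Lemma A.2 gives

$$\|\Phi_k(z)-x\|_2^2\le40\sup_{t\in\mathcal T}\sum_jt_j\tau_j^2\le\tfrac14\|r\|_2^2+49\,\bar\eta^2,$$

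and (13) follows. ∎

**Step 1: a good event.** The batches are reused in every pass, so Lemma A.3 does not apply directly to the random sets $U_p$. We apply it instead to the deterministic family of level sets

$$\mathcal U=\big\{\{j:|x_j|>\theta\}:\ \theta\ge0\big\}.$$

This family has at most $s+1$ members. All are contained in $S$, and one is empty.

Write $\tilde y=\tilde Ax+\tilde\nu$. With probability at least $1-\varepsilon$, the following four statements hold.

- (a) $\|\tilde A_S^*\tilde A_S-I\|\le1/2$.
- (b) $\|\tilde\nu\|_2^2\le8\eta^2/\varepsilon$.
- (c) For every $U\in\mathcal U$, inequality (13) holds at each of the $K$ steps defining $Z(U)$.
- (d) Inequality (13) holds with $k=0$ at each of $Z(U_0),\dots,Z(U_s)$.

Indeed, $\tilde A$ has at least $m/2$ blocks. By (B1), statement (a) fails with probability at most $2se^{-3m/(64\Lambda)}\le2se^{-J}\le\varepsilon/4$. Since $\mathbb E\|\tilde\nu\|_2^2\le2\eta^2$, statement (b) fails with probability at most $\varepsilon/4$.

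In (c), for fixed $U$, the input of $\Phi_k$ depends only on $(\tilde A,\tilde y)$ and on the batches $k+1,\dots,K$. In (d), the inputs do not depend on batch $0$. So Lemma A.3 applies conditionally in each case. The total failure probability of (c) and (d) is at most $(s+1)(K+1)ne^{-J/8}\le\varepsilon/2$.

From now on we assume (a)–(d).

**Step 2: accuracy of one pass.** Let $U\in\mathcal U$, and put $\mu_U=\max_{j\notin U}|x_j|$, with $\mu_{[n]}=0$. Let $\Pi$ be the orthogonal projection onto the range of $\tilde A_U$. Then

$$\tilde A(w^U-x)=\Pi\tilde\nu-(I-\Pi)\tilde Ax_{U^c}.$$

Both $w^U-x$ and $x_{U^c}$ vanish outside $S$. By (a) and (b),

$$\|w^U-x\|_2\le\sqrt2\|\tilde\nu\|_2+\sqrt3\|x_{U^c}\|_2\le4\eta/\sqrt\varepsilon+\sqrt{3s}\,\mu_U.$$

Now iterate (13), and use $2^{-K}\le\varepsilon/(32s^2)$:

$$d_U:=\|Z(U)-x\|_2\le2^{-K}\|w^U-x\|_2+56\,\eta\sum_{k\ge1}2^{-k/2}\le\frac{\mu_U}{16s}+136\,\eta.\tag{15}$$

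**Step 3: each pass is accurate or finds a larger level set.** If $\mu_U/(16s)\le136\,\eta$, then $d_U\le272\,\eta$ by (15).

Suppose instead that $\mu_U/(16s)>136\,\eta$. Then (15) gives $d_U<\mu_U/(8s)$. We have $v_1\ge\mu_U-d_U$. Since $x$ has at most $s$ nonzero entries, we also have $v_{s+1}\le d_U$. The selected gap therefore satisfies

$$v_i-v_{i+1}\ge\frac{\mu_U-2d_U}s>2d_U.$$

In particular, at least one index is added to $U$. Put $\theta=v_{i+1}+d_U$.

- Each added index has $|x_j|\ge v_i-d_U>\theta$.
- Each index outside $U^+$ has $|x_j|\le\theta$.
- Since $U$ is a level set, each index in $U$ has larger modulus than the added ones.

Hence $U^+=\{j:|x_j|>\theta\}$. This set belongs to $\mathcal U$ and strictly contains $U$.

Starting from $U_0=\emptyset$, the second case cannot occur at all of $U_0,\dots,U_s$, since members of $\mathcal U$ have at most $s$ elements. Some $p\le s$ therefore satisfies $\|Z(U_p)-x\|_2\le272\,\eta$.

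**Step 4: selection.** By (d), each candidate $z$ satisfies

$$\tfrac12\|z-x\|_2-28\,\eta\le\|\Phi_0(z)-z\|_2\le\tfrac32\|z-x\|_2+28\,\eta.$$

The upper bound and Step 3 give $\|\Phi_0(\hat x)-\hat x\|_2\le436\,\eta$. The lower bound then gives $\|\hat x-x\|_2\le928\,\eta$. ∎

## Appendix B. Concentration inequalities

Let $A$ be as in (4), and let $\delta,t>0$. The following estimates are [1, Lemmas D.1 and D.2]:

$$\mathbb P\big(\|A_S^*A_S-I\|\ge\delta\big)\le2|S|\exp\Big(-\frac{m\delta^2/2}{\Lambda(1+2\delta/3)}\Big),\tag{B1}$$

$$\mathbb P\Big(\max_{j\notin S}\|A_S^*Ae_j\|_2\ge\sqrt{\Theta/m}+t\Big)\le n\exp\Big(-\frac{mt^2/2}{\Theta\,(1+4\sqrt{\Theta/m}+2t/3)}\Big).\tag{B2}$$

We also use Bernstein's inequality [6, Chapter 7]. If the $X_\ell$ are independent, real and centered, with $|X_\ell|\le b$ and $\sum_\ell\mathbb EX_\ell^2\le V$, then for $a>0$

$$\mathbb P\Big(\Big|\sum_\ell X_\ell\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2/2}{V+ba/3}\Big).\tag{B3}$$
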